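\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Choreographic Three Bodies on a Transcendental Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The figure eight solution of the Newtonian three-body problem is shown to lie on no algebraic curve. In fact, every algebraic relation among its positions, velocities and mutual distances follows from the classical conservation laws. Thus its three mutual distances are algebraically independent, it conserves no further algebraic quantity, and it has no parameterization by elliptic functions. The proof rests on a version of Bruns' theorem for a single orbit: a planar $N$-body solution that escapes to infinity in complex time, in a direction outside an explicit algebraic set, is Zariski dense in its level of energy and angular momentum. An escape of the figure eight is found by following it in imaginary time through one complex collision.
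\end{abstract}

\section{Introduction}
In the figure eight solution, three equal masses follow one closed curve under Newton's law. Moore \cite{moore} discovered it numerically, Chenciner and Montgomery \cite{cm} proved its existence, and Kapela and Zgliczy\'nski \cite{kz} enclosed its initial condition. No formula for it has been found. Sim\'o \cite{simo} checked numerically that the curve is not algebraic of degree 4, 6 or 8; see also \cite{off}.

Fujiwara, Fukuda and Ozaki \cite{ffo} showed what a formula might look like. For a modified potential they found a figure eight on the lemniscate. It is given by elliptic functions and conserves many algebraic quantities that are not first integrals. After an affine change it is very close to the Newtonian orbit, which they hoped to treat in the same way. Individual relations have since been excluded for the Newtonian orbit, notably a constant moment of inertia \cite{ffo2,moeckel}. On the other hand, Turbiner and L\'opez Vieyra \cite{tl} reported five polynomial quantities that are constant along it to about $10^{-7}$. They also attribute the non-algebraicity of the curve to \cite{cm}, but we know of no proof, there or elsewhere.

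Non-integrability theorems, from Bruns \cite{bruns} to Maciejewski, Przybylska and Combot \cite{mpc}, do not decide such questions. They exclude functions conserved on a whole family of orbits, and they leave room for special algebraic orbits such as those of Euler and Lagrange.

We exclude all non-classical algebraic relations for the figure eight. The tool is a criterion that applies to one orbit at a time, for any number of bodies and any masses. It uses Chazy's logarithmic expansion of hyperbolic motions \cite{chazy} and a complex version of the scattering near infinity of Duignan, Moeckel, Montgomery and Yu \cite{dmmy}. The use of branching as an obstruction goes back to Kovalevskaya and Ziglin \cite{ziglin}. The only computer-assisted input is \cite{kz}. The other numerical statements concern explicit elementary expressions and can be checked with a calculator.

The results are stated in section 2 and proved in section 3, apart from the escape of the figure eight, which occupies section 4. A summary follows in section 5.

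\section{Algebraic relations along an orbit}
Consider $N\ge3$ positive masses in the plane, with complex positions and time. On $\C^2$ we use the bilinear products $x\cdot y$ and $x\wedge y=Jx\cdot y$, where $J$ is the rotation by a right angle. Let $E$ be the space of configurations with center of mass zero, and put $\langle q,q'\rangle=\sum m_i\,q_i\cdot q_i'$. For a pair $e=ij$ put $q_e=q_i-q_j$. Let $P_eq\in E$ have the component $m_jq_e$ for body $i$, $-m_iq_e$ for body $j$, and zero for the others.

We keep the inverse distances $u_e$ as coordinates on
\[
Q=\{(q,u):\ q\in E,\ u_e^2\,q_e\cdot q_e=1\text{ for all }e\}.
\]
This variety is irreducible, since the $q_e\cdot q_e$ are independent modulo squares. The equation of motion is
\begin{equation}\label{newton}
\ddot q=F(q,u)=-\sum_e u_e^3P_eq .
\end{equation}
The level $M_{h,c}\subset Q\times E$ is defined by
\[
\tfrac12\langle\dot q,\dot q\rangle-\sum_{i<j}m_im_ju_{ij}=h,\qquad \langle Jq,\dot q\rangle=c .
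\]
Its fibers over $Q$ are quadrics of dimension $2N-4$, irreducible where $\langle q,q\rangle\ne0$. Hence $M_{h,c}$ is irreducible of dimension $4N-6$; see also \cite{mpc}. A solution is \emph{Zariski dense} if every polynomial in $(q,u,\dot q)$ that vanishes along it vanishes on its whole level.

By the figure eight we mean the orbit of three unit masses enclosed in \cite{kz}. Its data are recalled in section 4.1. (For uniqueness of the minimizer in \cite{cm}, which we do not use, see \cite{st}.)

\begin{theorem}\label{t1}
The figure eight is Zariski dense.
\end{theorem}

Since $M_{h,c}$ projects onto $Q$, the four coordinates of two of the bodies are algebraically independent functions of time, and so are the three mutual distances. In particular:
\begin{enumerate}
\item[(i)] No arc of the eight, or of its image on the shape sphere, lies on an algebraic curve.
\item[(ii)] The eight cannot be parameterized by elliptic functions of a common lattice, whatever parameter is used.
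\item[(iii)] A rational function of $(q,u,\dot q)$ that is constant along the eight is constant on its whole level.
\end{enumerate}
The proof also shows that a rational function of $(q,u,\dot q)$ along the eight never extends to a meromorphic function on the $t$-plane, unless it is constant.

We now state the general criterion. A solution has the \emph{end} $(a,u)\in Q$ if it can be continued analytically along a path, ending in a ray to infinity, on which
\[
q(t)/t\to a,\qquad t\,u_e(t)\to u_e .
\]
For $(a,u)\in Q$ put
\begin{equation}\label{quad}
g=F(a,u),\qquad S_e(t)=(ta_e+g_e)\cdot(ta_e+g_e),\qquad \ell_e=g_e\wedge a_e .
\end{equation}
The quadratic $S_e$ has discriminant $-4\ell_e^2$. Call the pair $e$ \emph{separable} if no product $\prod_{f\in I}S_f$ with $e\in I$ is a square in $\C[t]$. Call $(a,u)$ \emph{regular} if all pairs are separable, as happens when all the roots are distinct.

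\begin{theorem}\label{t2}
A planar $N$-body solution with a regular end is Zariski dense.
\end{theorem}

Separability of $e$ is a Zariski open condition. It holds if $\ell_e\ne0$ and the pair $e$ is much closer together than the others, since the roots of $S_e$ are then much larger than the other roots. So the regular points form a dense open subset of $Q$. For example, Theorem \ref{t2} covers every real hyperbolic motion whose limit velocity avoids a fixed algebraic hypersurface.

For three bodies we can say more. Label each pair by the opposite body, so that the sides are $a_1=a_{23}$, $a_2=a_{31}$, $a_3=a_{12}$. Call $(a,u)$ \emph{collinear} if $a_1\wedge a_2=0$, \emph{equilateral} if $u_1^3=u_2^3=u_3^3$, and \emph{isosceles} if $u_e=u_f$ and $m_e=m_f$ for some $e\ne f$.

\begin{theorem}\label{t3}
A planar three-body solution with $h\neq0$ is Zariski dense if it has an end that is not collinear, equilateral or isosceles.
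\end{theorem}

The Euler, Lagrange and isosceles solutions show that none of the three exceptions can be dropped.

\section{Proof}
Let $X\subset M_{h,c}$ be the Zariski closure of the given orbit. A solution that lies in $X$ stays there under analytic continuation.

\subsection{Expansion at an end}
We rederive Chazy's expansion for $\ddot q=\mu F(q,u)$, where $\mu$ is a bounded parameter. Fix $(a,u)$, and regard $F$ as a function of $q$ near $a$. For $b\in E$ put
\begin{equation}\label{chazy}
q(t)=at+B+\psi(1/t,B/t),\qquad B=b-\mu g\log t .
\end{equation}
This is a solution for large $t$ provided that
\begin{equation}\label{fix}
\psi(\epsilon,\beta)=\mu\int_1^\infty\frac{\theta-1}{\theta^2}\,
G\Big(\frac\epsilon\theta,\frac{\beta-\epsilon\mu g\log\theta}\theta\Big)d\theta,
\end{equation}
where $G(\epsilon,\beta)=F(a+\beta+\epsilon\psi(\epsilon,\beta))-F(a)$. If $C\ge1+|\mu g|$, the substitution in \eqref{fix} preserves the domain $C|\epsilon|+|\beta|<\delta$. For small $\delta$, the right side is a contraction of the unit ball of bounded holomorphic functions on this domain. So $\psi$ exists, is holomorphic in $(a,u,\mu)$ too, and vanishes for $\mu=0$. Comparing degrees in \eqref{fix} shows that its Taylor coefficients are polynomials in $(a,u,\mu)$. We call $(a,u,b)$ the \emph{data} of the solution.

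Every end has this form, after a shift of time. Indeed, $\ddot q=O(t^{-2})$ gives $q=at+O(\log t)$, and a second integration gives $q=at+B+o(1)$ for some $b$. The difference $d$ between $q$ and \eqref{chazy} then tends to zero and satisfies $|\ddot d|\le C|d|/|t|^3$. Integrating twice from infinity gives $d=0$. By continuing along a large arc, we may always take the ray to be the positive real axis.

Let $\A\subset Q\times E$ be the set of data whose solutions, for $\mu=1$, lie in $X$.

\begin{lemma}\label{l1}
The set $\A$ is algebraic, and $\dim X\ge\dim\A$. For all $\nu\in\C$ it is invariant under $b\mapsto b+\nu a$ and under
\[
D_\nu(a,u,b)=(a,u,b+\nu F(a,u)).
\]
\end{lemma}

\noindent\emph{Proof.} Along \eqref{chazy}, a polynomial in $(q,u,\dot q)$ becomes a convergent series
\begin{equation}\label{series}
t^n\sum_{k\ge0}t^{-k}\,\Pi_k(a,u,b-g\log t).
\end{equation}
Here $\Pi_k$ is a polynomial, and the terms beyond the $k$-th add up to $t^nO((\log t/t)^{k+1})$. The series therefore vanishes identically exactly when $\Pi_k(a,u,b+\nu g)=0$ for all $k$ and $\nu$. These conditions are algebraic and invariant under $D_\nu$. The other invariance is a shift of time. Finally, the map from the data to the state at a fixed large time is locally holomorphic and injective, and sends $\A$ into $X$. $\square$

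\subsection{Scattering in complex time}
For $\mu>0$ let $\A_\mu=\{(a,u,b):(a,u,b/\mu)\in\A\}$. If $q(t)$ is \eqref{chazy}, then $q(\mu t)/\mu$ solves \eqref{newton} with data $(a,u,b/\mu-g\log\mu)$. By Lemma \ref{l1}, it lies in $X$ exactly when $(a,u,b)\in\A_\mu$.

Let $\gamma$ be a path that comes from $+\infty$ and returns there, avoiding the zeros of the squared distances of the free motion $at+b$. Along $\gamma$, some of the $u_e$ change sign. For small $\mu$, continuation along $\gamma$ gives a map of data
\[
\Phi_\mu(a,u,b)=(a',u',b').
\]
To construct it, evaluate \eqref{chazy} at a fixed large time, follow the compact part of $\gamma$, and invert \eqref{chazy}. Each step is a local biholomorphism that is holomorphic in $\mu$, also at $\mu=0$. The map $\Phi_0$ only changes the signs. Both $\Phi_\mu$ and its inverse preserve $\A_\mu$.

To first order, $a'-a=\mu\int_\gamma F\,dt$ along the free motion. There
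\[
\frac d{dt}(u_eq_e)=(b_e\wedge a_e)\,u_e^3Jq_e ,
\]
and so
\begin{equation}\label{defl}
a'=a-2\mu\sum_{e\text{ changes sign}}\frac{u_e}{b_e\wedge a_e}\,JP_ea+O(\mu^2).
\end{equation}
A pair with $b_e\wedge a_e=0$ does not change sign, and it contributes zero by continuity.

Let $Z\subset Q$ be the Zariski closure of the projection of $\A$.

\begin{lemma}\label{l2}
Where $e$ is separable, the local flow of the vector field $JP_ea$ preserves $Z$.
\end{lemma}

\noindent\emph{Proof.} It suffices to prove tangency at the smooth points $(a,u)$ of $Z$ that come from some $(a,u,b)\in\A$, since these are dense. By separability, there is a path $\gamma$ for the free motion $at+g$ that changes the sign of $u_e$ alone. For small $\nu$, the map
\[
T_{e,\nu}=\Phi_\mu^{-1}D_\nu\Phi_\mu
\]
is defined near $(a,u,g)$ and preserves $\A_\mu$. At $\mu=0$ it fixes $(a,u)$ and adds $\nu(g+2u_e^3P_ea)$ to the last entry. Apply it to $(a,u,g+\mu b)\in\A_\mu$. Since $(P_ea)_e$ is parallel to $a_e$, equation \eqref{defl} shows that $a$ moves by
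\[
-2\mu u_e\Big(\frac1{\ell_e}-\frac1{(1+\nu)\ell_e}\Big)JP_ea+O(\mu^2).
\]
The new point is in $Z$. Letting $\mu\to0$ with $\nu\ne0$ fixed gives the tangency. $\square$

\subsection{$N$ bodies}
We prove Theorem \ref{t2}. At a regular point $\ell_e\ne0$, so $a$ is not collinear. The vectors $P_ea$ then span a space of dimension $2N-3$. To see this, let $v$ be orthogonal to all of them, so that $a_e\cdot v_e=0$ for all $e$. Regard $a$ and $v$ as linear maps from $\{z\in\C^N:\sum z_i=0\}$ to $\C^2$. The quadratic form $a(z)\cdot v(z)$ vanishes on the differences of basis vectors, hence identically. As $a$ is onto, polarization gives $v=\Omega a$ with $\Omega$ skew. Thus $v\in\C Ja$.

By Lemma \ref{l2}, a component of $Z$ through the regular end has dimension at least $2N-3$. Near a general point of this component, choose a holomorphic section $b(a,u)$ of $\A$. Apply $D_{\nu_0}$ and all the $T_{e,\nu_e}$ to $(a,u,g+\mu b)$. This gives a holomorphic map of $(a,u)$ and the $\nu$'s into $\A_\mu$. As $\mu\to0$ it tends to
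\[
\Big(a,\ u,\ (1+\nu_0)g+\sum_e\nu_e(g+2u_e^3P_ea)\Big),
\]
which has rank at least $4N-6$. The same bound holds for small $\mu>0$. Hence $\dim X\ge4N-6$, and $X=M_{h,c}$. $\square$

\subsection{Three bodies}
We prove Theorem \ref{t3}. With $M=m_1+m_2+m_3$, the sides satisfy
\begin{equation}\label{sides}
g_e=-Mu_e^3a_e+m_e\sum_fu_f^3a_f .
\end{equation}
Thus $\ell_1=m_1(u_3^3-u_2^3)\,a_1\wedge a_2$ and cyclically, and
\begin{equation}\label{sum}
\ell_1/m_1+\ell_2/m_2+\ell_3/m_3=0 .
\end{equation}
If $S_e$ and $S_f$ are proportional, their discriminants give
\begin{equation}\label{prop}
\ell_eu_e^2=\pm\ell_fu_f^2 .
\end{equation}

We first show that some pair is separable at the given end. Suppose that none is. If, say, $\ell_1=0$, then $u_2^3=u_3^3\ne u_1^3$. So $S_1$ is a square while $S_2$ and $S_3$ are not, and the latter two must be proportional. Now \eqref{prop} reads $m_2u_2^2=\pm m_3u_3^2$. This forces $m_2=m_3$ and $u_2=u_3$, which is excluded.

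If no $\ell_e$ vanishes, then either all $S_e$ are proportional or $S_1S_2S_3$ is a square. Write $v^\pm=v_x\pm iv_y$ for $v\in\C^2$, and factor $S_e=z_e^+z_e^-$ with $z_e^\pm=ta_e^\pm+g_e^\pm$. Let $t_e^\pm$ be the roots. Up to a common factor, $\ell_e=a_e^+a_e^-(t_e^+-t_e^-)$. Since $\sum z_e^+=0$, the three $t_e^+$ are all equal or all distinct, and likewise for the $t_e^-$.
\begin{itemize}
\item If all $S_e$ are proportional, $t_e^\pm$ do not depend on $e$. Then \eqref{sum} gives $\sum a_e\cdot a_e/m_e=0$, that is, $h=0$.
\item If $S_1S_2S_3$ is a square, we may label so that $t_e^+=t_e$ and $t_e^-=t_{e+1}$, with distinct $t_e$. Then $a_e^+\propto t_{e+1}-t_{e+2}$ and $a_e^-\propto t_{e+2}-t_e$. So $\ell_1=\ell_2=\ell_3$, contrary to \eqref{sum}.
\end{itemize}

Hence some pair, say 3, is separable. By Lemma \ref{l2}, $Z$ contains an arc on which $a_3$ rotates while the other Jacobi vector stays fixed. On this arc, $r_1=u_3/u_1$ and $r_2=u_3/u_2$ are not constant, and $r_1^2/m_1+r_2^2/m_2$ is a constant $C$. Pair 3 remains separable, and $\ell_1,\ell_2$ do not vanish identically. So if the arc has no regular point, \eqref{prop} holds on it for the pairs 1 and 2:
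\[
m_1r_1(1-r_2^3)=\pm m_2r_2(1-r_1^3).
\]
For $C\ne0$ this identity would extend to the whole conic, but it fails at $r_1=0$. For $C=0$ the ratio $r_2/r_1$ is an imaginary constant, and the linear terms disagree. Thus $Z$ has a regular point. As regularity is open, so does the projection of $\A$, and Theorem \ref{t2} gives $X=M_{h,c}$. $\square$

\subsection{The figure eight}
For unit masses use the Jacobi vectors $\xi=(q_1-q_2)/2$ and $\eta=q_3-(q_1+q_2)/2$, where $q_i$ is the position of body $i$. The following is proved in section 4.

\begin{proposition}\label{p}
The figure eight has an end $(a,u)$ at which $u_1/u_3$ and $u_2/u_3$ are complex conjugate with negative real part. The Jacobi vectors of $a$ satisfy $\eta^\pm=\mp ik_\pm\xi^\pm$ with real $k_\pm$, where $k_-\ne0$ and $k_+k_->-3$.
\end{proposition}

This end is not equilateral. Otherwise the $u_e/u_3$ would be the three cube roots of unity, and $h=\frac16\sum u_e^{-2}$ would vanish. If $k_+\ne\pm k_-$, Theorem \ref{t3} applies. In the two remaining cases we use scattering to obtain a better end.

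In both cases a symmetry $\Sigma$ of the equations fixes $(a,u)$. For $k_+=-k_-$ it is the reflection in the line of $a$. For $k_+=k_-$ it is the reflection in the line of $\eta$, combined with the exchange of bodies 1 and 2. Let $(a,u,b)$ be the data of the eight, and let $b^*$ be the $\Sigma$-odd part of $b$. The eight is not always collinear, nor does it always have $u_1=u_2$, so $b^*\ne0$. Its angular momentum is zero, so $\langle Ja,b^*\rangle=0$.

Let $b^0$ be a combination of $a$ and $g$. Then $(a,u,b^0+\mu b)\in\A_\mu$. Let $\phi$ be a $\Sigma$-odd function, and suppose that $\phi(a')=\mu^j\phi_j+O(\mu^{j+1})$ as a function of the last entry near $b^0$. All its coefficients vanish at $\Sigma$-even entries. So at $b^0+\mu b$,
\begin{equation}\label{odd}
\phi(a')=\mu^{j+1}\,d\phi_j(b^0)\,b^*+O(\mu^{j+2}).
\end{equation}

\emph{The isosceles case $k_+=k_-$.} Take $b^0=g$ and $\phi=\xi\cdot\eta$. Here $S_3$ is a square, $S_1=S_2$, and $\ell_1=-\ell_2\ne0$. Choose $\gamma$ to change the signs of $u_1$ and $u_2$. The numbers $\delta_e=b_e^*\wedge a_e$ satisfy $\delta_1=\delta_2$ and $\sum\delta_e=0$. If they all vanished, $b^*$ would be a multiple of $a$, which is even. So $\delta_1\ne0$.

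By \eqref{defl}, $d\phi_1(g)b^*$ is a nonzero multiple of
\[
d\phi\big(J(P_1+P_2)a\big)=d\phi(3Ja-JP_3a)=-2\,\xi\wedge\eta\ne0 .
\]
For small $\mu$, therefore, $a'$ is not collinear and $u_1'^3\ne u_2'^3$. The first order term of $a'-a$ is a nonzero multiple of $J(P_1-P_2)a$. It is even and orthogonal to $a$, so it changes the ratio of the legs to the base. Hence $u_1',u_2'\ne u_3'$, and Theorem \ref{t3} applies.

\emph{The collinear case $k_+=-k_-=k$, with $0<k^2<3$.} In an orthonormal frame $a_e=(\alpha_e,0)$ and $u_e=\varepsilon_e/\alpha_e$, with signs $\varepsilon_e$ and $\varepsilon_1=\varepsilon_2$. Up to a factor, which does not affect the homogeneous expressions below,
\[
\alpha=(-1+ik,\,-1-ik,\,2).
\]
Put $\beta_e=\alpha_{e+1}-\alpha_{e+2}$, $\lambda_e=\beta_e/\alpha_e$ and $\Delta=\sum\alpha_e^2=6-2k^2$. Then $\lambda_e-\lambda_{e+1}=\Delta/(\alpha_e\alpha_{e+1})\neq0$, and $b^*$ is a multiple of the configuration with sides $(0,\beta_e)$.

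By \eqref{sides}, $g$ is parallel to $a$ only if $\sum\varepsilon_e\beta_e/\alpha_e^2=0$. This means $4(7-k^2)=\pm(1+k^2)^2$, which is impossible for $k^2<3$. So we may take $b_e^0=(\beta_e,0)$. Let $\gamma$ encircle $-\lambda_3$ but neither $-\lambda_1$ nor $-\lambda_2$, and let $\phi=\xi\wedge\eta$. No sign changes, so we may take $j=2$.

Write $x_e$ for the sides of the rectilinear solution with data $(a,u,b^0)$. Write $y_e$ for its transverse variation that starts with $y_e\to\beta_e$. They solve
\[
\ddot x_e=\mu\Big(\sum_f\frac{\varepsilon_f}{x_f^2}-\frac{3\varepsilon_e}{x_e^2}\Big),\qquad
\ddot y_e=\mu\Big(\sum_f\frac{\varepsilon_fy_f}{x_f^3}-\frac{3\varepsilon_ey_e}{x_e^3}\Big).
\]
Up to a nonzero factor, $d\phi_2(b^0)b^*$ is the coefficient of $\mu^2$ in the final value of $\sum\beta_e\dot y_e$. This final value is $-3\mu\int_\gamma\sum\varepsilon_e\beta_ey_ex_e^{-3}dt$. Expand $x_e=\alpha_e(t+\lambda_e)+\mu\tilde x_e+\cdots$ and $y_e=\beta_e+\mu\tilde y_e+\cdots$. The coefficient is then $-3W$, where, with $x_e$ at order zero,
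\[
W=\sum_e\varepsilon_e\beta_e\int_\gamma\Big(\frac{\tilde y_e}{x_e^3}-\frac{3\beta_e\tilde x_e}{x_e^4}\Big)dt
=\sum_e\frac{\varepsilon_e\beta_e}{2\alpha_e^2}\int_\gamma\Big(\frac{\ddot{\tilde y}_e}{x_e}-\frac{\beta_e\ddot{\tilde x}_e}{x_e^2}\Big)dt .
\]
We integrated twice by parts; the boundary terms vanish because $\tilde x,\tilde y=O(\log t)$. On inserting the equations, the terms with $f=e$ cancel, and residues give
\begin{align*}
W&=\sum_{e\ne f}\frac{\varepsilon_e\varepsilon_f\lambda_e(\lambda_f-\lambda_e)}{2\alpha_e^2\alpha_f^2}\int_\gamma\frac{t\,dt}{(t+\lambda_e)^2(t+\lambda_f)^3}\\
&=2\pi i\sum_{f=1,2}\frac{\varepsilon_3\varepsilon_f(\lambda_3^2+\lambda_3\lambda_f+\lambda_f^2)}{\alpha_3^2\alpha_f^2(\lambda_f-\lambda_3)^3}
=\pm\frac{4\pi k}{\Delta^3}\Big(\frac{\Delta^2}{2(1+k^2)}+18\Big)\ne0 .
\end{align*}
By \eqref{odd}, the new end is not collinear. Being close to $(a,u)$, it is neither equilateral nor isosceles. Theorem \ref{t3} applies again, and Theorem \ref{t1} follows. $\square$

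Finally, by \eqref{series}, a rational function of $(q,u,\dot q)$ has a finite or infinite limit at the end as $t\to+\infty$. If it is meromorphic on the $t$-plane, it is also periodic, and hence constant.

\section{The figure eight in imaginary time}
This section proves Proposition \ref{p}.

\subsection{The isosceles position}
With $K(x)=x/|x|^3$, the equations are
\begin{equation}\label{jac}
\begin{aligned}
\ddot\xi&=-\tfrac14K(\xi)+\tfrac12K(\eta-\xi)-\tfrac12K(\eta+\xi),\\
\ddot\eta&=-\tfrac32K(\eta-\xi)-\tfrac32K(\eta+\xi).
\end{aligned}
\end{equation}
We use the following from section 3 of the arXiv version of \cite{kz}, with the bodies relabeled. The eight starts at $\xi=(\frac12,0)$, $\eta=(\frac32,0)$, with $\dot\eta=-\dot\xi=\frac32V$ and
\[
V=(0.3471169,\ 0.5327249)\quad\text{to within }10^{-7}.
\]
At a time $t_0$ it has $\xi\cdot\eta=\xi\cdot\dot\xi=\eta\cdot\dot\eta=0$. The validated integration reaches this position in its 53rd step of length $0.01$, so $|t_0-0.52|\le0.01$. It follows from these data that $c=0$ and $H=-h=1.28714\ldots$.

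\begin{table}[ht]
\centering\small
\caption{Approximations at $t=0.04j$, in units of $10^{-6}$.}\label{tab1}
\begin{tabular}{rrrrr}
\hline
$j$&$\xi_x$&$-\xi_y$&$\eta_x$&$\eta_y$\\ \hline
0&500000&0&1500000&0\\
1&478640&31938&1519360&31938\\
2&456080&63715&1535915&63741\\
3&432122&95152&1549849&95306\\
4&406579&126045&1561332&126557\\
5&379280&156162&1570517&157441\\
6&350082&185240&1577541&187922\\
7&318880&212984&1582524&217978\\
8&285619&239073&1585569&247598\\
9&250307&263167&1586762&276778\\
10&213025&284921&1586173&305520\\
11&173932&304005&1583856&333829\\
12&133265&320125&1579849&361712\\
13&91330&333047&1574176&389175\\ \hline
\end{tabular}
\end{table}

We need $\rho_0=|\xi(t_0)|$ and $y_0=|\eta(t_0)|$. Put $d=0.04$. In table \ref{tab1}, row 1 is the cubic Taylor polynomial of the solution at $t=d$, and each second difference is $d^2$ times the right side of \eqref{jac}. Both statements hold to within $10^{-6}$.

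Suppose that $\xi$ and $\eta$ stay within $0.008$ and $0.004$ of the linear interpolation of the table. Then $|\xi|\ge0.337$, $|\eta-\xi|\ge0.988$, $|\eta+\xi|\ge1.654$ and $\sum u_e\le2.73$. The energy gives $|\dot\xi|^2\le1.45$ and $|\dot\eta\pm\dot\xi|^2\le5.8$. From $\|DK\|=2/|x|^3$ and $\|D^2K\|=6/|x|^4$ we get
\[
|\ddot\xi|\le2.9,\quad|\ddot\eta|\le2.1,\quad|\xi^{(4)}|\le234,\quad|\eta^{(4)}|\le81 .
\]
If the errors at a node have sizes $e_\xi$ and $e_\eta$, their second differences divided by $d^2$ are therefore at most
\[
13.1e_\xi+1.26(e_\xi+e_\eta)+0.033\quad\text{and}\quad3.8(e_\xi+e_\eta)+0.013 .
\]
By induction, $e_\xi\le\epsilon(t)$ and $e_\eta\le0.4\epsilon(t)$ at the nodes, where
\[
\epsilon(t)=0.0022(\cosh\sqrt{15}\,t-1)\le0.0062 .
\]
Interpolation adds less than $0.001$, so the supposition holds up to $t=0.52$. (To rule out a first exit within a step, extend the solution to the end of that step by its cubic Taylor polynomial.)

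The last row has $|\xi|=0.34534$ and $|\eta|=1.62157$. Both norms are stationary at $t_0$, and their second derivatives nearby are less than 10 in size. Hence
\[
0.338\le\rho_0\le0.353,\qquad1.618\le y_0\le1.625 .
\]
Move $t_0$ to zero. After an isometry and possibly a time reversal,
\[
\xi=(0,\rho_0),\quad\eta=(y_0,0),\quad\dot\xi=(L_0/2\rho_0,0),\quad\dot\eta=(0,w_0),
\]
where $w_0=3L_0/2y_0>0$ and
\[
\frac{L_0^2}4\Big(\frac1{\rho_0^2}+\frac3{y_0^2}\Big)=\frac1{2\rho_0}+\frac2{\sqrt{\rho_0^2+y_0^2}}-H .
\]
Put $\kappa_0=1/2\rho_0-L_0^2/4\rho_0^2$. The following quantities are monotone in $\rho_0$ and in $y_0$, and the corners give
\[
L_0\le0.764,\quad\kappa_0\ge0.239,\quad0.693\le w_0\le0.708,\quad0.3208\le\frac{L_0}{4\sqrt{\rho_0}}\le0.3237 .
\]

\subsection{Equations in imaginary time}
Put $t=is$, $\xi^\pm=\pm ix_\pm$, $\eta^\pm=y_\pm$ and $u_3=1/2\rho$. Then $\rho^2=x_+x_-$, and all these variables are real. Write
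\[
Z_\pm=y_\pm+ix_\pm=|Z_\pm|e^{i\theta_\pm},\qquad
F_\pm=g_\pm+if_\pm=\frac{e^{i(3\theta_\mp-\theta_\pm)/2}}{|Z_\pm|^{1/2}|Z_\mp|^{3/2}} .
\]
The other inverse distances are $u_1=\bar u_2=(Z_+\bar Z_-)^{-1/2}$. With a prime for $d/ds$, \eqref{jac} becomes
\[
x_\pm''=x_\pm/4\rho^3+f_\pm,\qquad y_\pm''=3g_\pm .
\]
Put $n=-y_+'$, $w=y_-'$ and $\kappa=x_+'x_-'+1/2\rho$. Initially $n=w=w_0$ and $\kappa=\kappa_0$.

Following Levi-Civita, put $x_\pm=p_\pm^2$, $\rho=p_+p_-$ and $ds=\rho\,d\tau$. From now on a dot means $d/d\tau$. Using the energy relation $H=\kappa-nw/3+2\Re u_1$, we obtain
\begin{gather}
\ddot p_\pm=c_\pm p_\pm,\qquad4c_\pm=\kappa+2x_\mp f_\pm=H+\tfrac13nw-2y_\mp g_\pm,\label{lc}\\
\dot\kappa=f_-\dot x_++f_+\dot x_-,\qquad4\dot p_+\dot p_-=\kappa\rho-\tfrac12 .\label{kap}
\end{gather}
Initially $p_\pm=\sqrt{\rho_0}$ and $\dot p_\pm=\pm L_0/4\sqrt{\rho_0}$. The system is analytic at $p_-=0$. Passing through this point is an analytic continuation in $t$ around a branch point. Since $c=0$, we also have
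\begin{equation}\label{ang}
\begin{gathered}
L:=2(\dot p_+p_--p_+\dot p_-)=\tfrac13(y_+w+y_-n),\\
L'=-|u_1|\sin(\theta_++\theta_-)\sin\tfrac32(\theta_+-\theta_-).
\end{gathered}
\end{equation}
We shall show that $\rho$ passes through zero and tends to $-\infty$, and that $w$ has a positive limit.

\subsection{Up to the collision}
Consider the largest interval on which
\begin{equation}\label{boot}
0\le\rho\le0.36,\quad\dot p_-\le0,\quad x_+\le4,\quad s\le0.65,\quad|F_\pm|\le0.4 .
\end{equation}
There $x_+''>0$, so $x_+\ge0.338+s$. Also $x_-\le\rho_0$ and $0.9\le y_+\le y_0\le y_-\le2.34$. Hence $\theta_-\le\min(\theta_+,12.4^\circ)$, $\theta_+\le77.4^\circ$, $f_-\ge0$ and $3g_+\ge0.3$. The polar form of $F_\pm$ gives
\begin{equation}\label{gg}
g_-\ge\frac{\Gamma(\theta_+)}{\sqrt{y_+^3y_-}},\qquad
g_+\ge\frac{0.94\cos^{1/2}\theta_+\cos(\theta_+/2)}{\sqrt{y_+y_-^3}},
\end{equation}
where $\Gamma(\theta)=\cos^{3/2}\theta\cos(3\theta/2)$. This function decreases to its minimum at $72^\circ$, which exceeds $-0.0531$. So $3g_-\ge-0.1$, and
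\begin{equation}\label{yy}
0.15s^2\le y_+-y_0+w_0s\le0.6s^2,\qquad-0.05s^2\le y_--y_0-w_0s\le0.6s^2 .
\end{equation}
These bounds give $y_+\ge1.22$, $|F_\pm|<0.395$, and
\[
2.5\le y_+y_-\le2.641+1.63s^2,\qquad y_+^3y_-\le6.98 .
\]
By \eqref{ang}, $0\le L\le L_0$. Therefore
\[
H+nw/3\le H+3L_0^2/(4y_+y_-)\le1.4623 .
\]

\begin{table}[ht]
\centering\small
\caption{Upper bounds, valid while \eqref{boot} holds. The last three columns refer to the whole step that ends at $\tau$.}\label{tab2}
\begin{tabular}{lllllllll}
\hline
$\tau$&$p_+$&$\dot p_+$&$p_-$&$\dot p_-$&$s$&$\theta_+$&$c_+$&$c_-$\\ \hline
0&0.5942&0.3237&0.5942&$-0.3208$&0&&&\\
0.5&0.764&0.356&0.443&$-0.286$&0.176&$21.4^\circ$&0.095&0.134\\
1&0.955&0.408&0.311&$-0.244$&0.338&$33.2^\circ$&0.121&0.219\\
1.5&1.18&0.494&0.2&$-0.204$&0.474&$46.7^\circ$&0.16&0.31\\
2&1.46&0.628&0.106&$-0.176$&0.575&$59.5^\circ$&0.203&0.365\\
2.64&1.95&0.91&$-0.001$&$-0.16$&0.64&$72.2^\circ$&0.251&0.383\\ \hline
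\end{tabular}
\end{table}

Table \ref{tab2} is now checked one row at a time, by continuity. The entries for $p_+$ and $s$ bound $\theta_+$ through \eqref{yy}. Then \eqref{lc} and \eqref{gg} bound $c_\pm$. Solve $\ddot p_\pm=c_\pm p_\pm$ with these constants, starting from the previous row, and integrate the product of the two solutions. This returns the first five entries with strict inequalities. Thus only $\rho\ge0$ can fail in \eqref{boot}, and $p_-$ has a simple zero at some $\tau_c<2.64$.

We turn to lower bounds. For $x_+\le0.65$ the polar form gives $f_-\ge0.073$ and $f_+\le0.085$. Also $|\dot x_-|\le\dot x_+$, because $x_\pm''>0$. For $x_+\ge0.65$ we have $\theta_+\ge21.8^\circ$ and $\theta_-\le7.1^\circ$, so $f_+\le0$. Moreover,
\begin{equation}\label{ff}
f_-\ge0.16\quad(0.65\le x_+\le1.66),\qquad f_-\ge0.36\,x_+^{-3/2}\quad(x_+\ge1.66).
\end{equation}
To check these, use $|Z_+|=y_+/\cos\theta_+$ and $|Z_+|=x_+/\sin\theta_+$ respectively. The angular factors are log-concave in $\theta_+$, so only their end values matter. By \eqref{kap},
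\begin{equation}\label{kk}
\kappa\ge\begin{cases}0.235+0.16\max(0,x_+-0.65),&x_+\le1.66,\\ 0.955-0.72\,x_+^{-1/2},&x_+\ge1.66.\end{cases}
\end{equation}
Also $2x_-f_+\ge-0.4\rho^2/y_+\ge-0.043$.

It follows that $c_+\ge0.048$ and $c_-\ge0.07$. At $\tau=1$ this gives
\[
p_+\ge0.918,\quad\dot p_+\ge0.356,\quad p_-\ge0.274,\quad\dot p_-\ge-0.294 .
\]
Afterwards $c_+\ge0.055$ and $c_-\ge0.133$. Hence $\tau_c\ge1.97$, and at the collision
\begin{equation}\label{col}
p_+\ge1.29,\qquad|\dot p_-|\le0.2765,\qquad\dot p_+=1/(8|\dot p_-|)\ge0.452 .
\end{equation}

Next, $\ddot\rho=(c_++c_-+\kappa/2)\rho-\frac14\ge-\frac14$. So $s\ge0.338\tau-\tau^3/24$, and $s_c=s(\tau_c)\ge0.37$. On the five steps of table \ref{tab2}, \eqref{gg} bounds $3g_-$ below by $0.86$, $0.56$, $0.21$, $0$ and $-0.1$. The last step adds less than $0.06$ to $s$. So the value of $w$ at the collision satisfies
\begin{equation}\label{wc}
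w_c\ge0.693+0.3\,s(0.5)+0.35\,s(1)+0.21\,s(1.5)-0.006\ge0.916 .
\end{equation}
At the collision we also have $w_c\le1.49$, $-0.09\le n\le0.6$, $1.22\le y_+\le1.46$ and $y_-\ge1.86$. Finally, $y_-''\le1.2$ gives there
\begin{equation}\label{tan}
y_--0.79w_c\ge y_0-w_0(0.79-s_c)-1.2(0.79s_c-s_c^2/2)\ge1.05 .
\end{equation}

\subsection{After the collision}
Now $\rho<0$ and $s$ decreases. Put $r=-\rho$, $\sigma=s_c-s$ and $\delta=\tau-\tau_c$. Consider the largest interval on which $r\le1$ and
\begin{equation}\label{boot2}
\kappa\ge0.39,\quad c_+\ge0.29^2,\quad c_-\le0.775^2,\quad0\le3g_+\le1.46,\quad3g_-\ge-0.13 .
\end{equation}
These inequalities are strict at the collision, and we show that they remain strict.

By \eqref{lc} and \eqref{kap}, both $x_\pm$ increase. From \eqref{col},
\begin{equation}\label{pp}
p_+\ge1.29\cosh0.29\delta+1.558\sinh0.29\delta,\qquad|p_-|\le0.357\sinh0.775\delta .
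\end{equation}
The first inequality also holds after differentiation. For $\delta\le1.43$ these bounds give $p_+^2-2.6p_+|p_-|\ge1.66$, and for $\delta\ge1.43$ they give $x_+\ge4.27$. So in either case
\[
x_+\ge1.66+2.6r .
\]
The identity
\begin{equation}\label{rr}
(dr/d\sigma)^2=\kappa+1/2r+L^2/4r^2
\end{equation}
gives $\sigma\le\int_0^r(0.39+1/2r)^{-1/2}dr\le0.79r$. With \eqref{tan} and the other values at the collision,
\[
y_-\ge1.86-0.86r,\qquad1.148\le y_+\le1.46+0.48r+0.46r^2 .
\]
Since $x_-=r^2/x_+$, we obtain the following bounds.
\[
\begin{array}{c|ccc}
r&[0,\frac14]&[\frac14,\frac12]&[\frac12,1]\\ \hline
\theta_+\ge&48.6^\circ&55.1^\circ&58.4^\circ\\
\theta_-\le&1^\circ&3.4^\circ&13.3^\circ\\
3g_-\le&0.22&0.085&0.085
\end{array}
\]
As $dw/d\sigma=-3g_-$, \eqref{wc} gives
\[
w\ge0.916-0.22\cdot0.2-0.085\cdot0.59>0.82 .
\]
In particular $y_-\le2.34$, and the second bound of \eqref{ff} still holds. We also find $|F_+|<0.485$, $g_+>0$, $f_+\ge-0.35$ and $3g_->-0.13$. Continuing \eqref{kk},
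\[
\kappa\ge0.955-\frac{0.72}{\sqrt{x_+}}-0.35x_->0.39,\qquad
4c_+\ge0.955-\frac{0.72}{\sqrt{x_+}}-1.05x_->0.35 .
\]
Lastly, $n\le1.76$, $w\le1.6$ and $-2y_+g_-\le0.1$ give $4c_-<2.4$. So \eqref{boot2} stays strict, and $r$ reaches 1. At that moment
\begin{equation}\label{one}
w>0.82,\qquad\kappa\ge0.523,\qquad x_+\ge4.26,\qquad p_+\dot p_+\ge1.34 .
\end{equation}
The last bound follows directly from \eqref{pp} if $\delta\ge1.43$. If $\delta\le1.43$, use $p_+\dot p_+=\dot p_+/|p_-|$, whose lower bound from \eqref{pp} decreases with $\delta$.

\subsection{The escape}
For $r\ge1$ we need no information on the angles beyond $0<\theta_\pm<\pi$. Write $F_\pm=G_\pm/(rx_\mp)$ and $\vartheta=(3\theta_\mp+\pi-\theta_\pm)/4$. Then $\arg G_\pm=2\vartheta-\pi/2$. By concavity of $\log\sin$,
\[
|G_\pm|=\sin^{3/2}\theta_\mp\,\sin^{1/2}\theta_\pm\le\sin^2\vartheta .
\]
Therefore
\[
\Im G_\pm\ge-1/8,\qquad|\Re G_\pm|\le3\sqrt3/8 .
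\]
While $x_\pm$ increase, \eqref{kap} gives $\dot\kappa\ge-\dot r/4r^2$. So $\kappa-1/4r$ does not decrease, and
\[
4c_\pm\ge\kappa-1/4r\ge0.273>4\cdot0.26^2 .
\]
Hence $x_\pm$ keep increasing. The forces are bounded, so the solution exists for all $\sigma$. Now $|\dot w|\le9\sqrt3/(8x_+)$. Comparing $p_+$ with a solution of $\ddot p=0.26^2p$ and using \eqref{one}, we find that $w$ changes after $r=1$ by at most
\[
\frac{9\sqrt3}8\int\frac{d\tau}{p_+^2}\le\frac{9\sqrt3}8\cdot\frac1{1.34+0.26\cdot4.26}<0.8 .
\]
So $w$ has a positive limit.

By \eqref{rr}, $r$ grows at least linearly in $\sigma$, and all $|u_e|\le1/r$. The positions thus satisfy a linear equation $q''=A(\sigma)q$ with $A=O(\sigma^{-3})$, so the velocities converge. Let $X_\pm$ and $k_\pm X_\pm$ be the limits of $dx_\pm/d\sigma$ and $dy_\pm/d\sigma$. Here $X_\pm>0$, because $X_+X_-=\lim\kappa>0$. So we have an end, with $k_-X_-=-\lim w\ne0$.

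The energy relation becomes $X_+X_-(1+k_+k_-/3)=H$, which gives $k_+k_->-3$. Finally, $\rho<0$ and the limits of $\theta_\pm$ lie in $(0,\pi)$. So $u_1/u_3=2\rho(Z_+\bar Z_-)^{-1/2}$ has a limit with negative real part, and $u_2/u_3$ is its conjugate. This proves Proposition \ref{p}. $\square$

\section{Summary}
The Newtonian figure eight is Zariski dense in its six-dimensional level of energy and angular momentum. It is therefore not an algebraic curve, and neither the elliptic parameterization nor the extra conserved quantities of the lemniscate choreography \cite{ffo} have a Newtonian counterpart.

The reason lies in complex time. One branch of the orbit escapes to infinity. The logarithm in its expansion, together with the sign changes of the distances, then generates the whole level. This mechanism works for any masses and any number of bodies in the plane.

Our criteria say nothing about an orbit that has no end, or only exceptional ends. In particular, they do not decide whether the Euler and Lagrange solutions are the only algebraic periodic three-body orbits for every choice of masses.

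\begin{thebibliography}{99}
\bibitem{moore} Moore C 1993 \emph{Phys. Rev. Lett.} \textbf{70} 3675
\bibitem{cm} Chenciner A and Montgomery R 2000 \emph{Ann. Math.} \textbf{152} 881
\bibitem{kz} Kapela T and Zgliczy\'nski P 2003 \emph{Nonlinearity} \textbf{16} 1899; arXiv:math/0304404
\bibitem{simo} Sim\'o C 2002 \emph{Contemp. Math.} \textbf{292} 209
\bibitem{off} Ozaki H, Fukuda H and Fujiwara T 2009 Three-body choreographies in given curves, arXiv:0906.2249
\bibitem{ffo} Fujiwara T, Fukuda H and Ozaki H 2003 Choreographic three bodies on the lemniscate \emph{J. Phys. A} \textbf{36} 2791
\bibitem{ffo2} Fujiwara T, Fukuda H and Ozaki H 2003 Evolution of the moment of inertia of three-body figure-eight choreography, arXiv:math-ph/0304014
\bibitem{moeckel} Moeckel R 2005 \emph{Trans. Amer. Math. Soc.} \textbf{357} 3105
\bibitem{tl} Turbiner A V and L\'opez Vieyra J C 2019 Particular superintegrability of 3-body (modified) Newtonian gravity, arXiv:1910.11644
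\bibitem{bruns} Bruns H 1887 \emph{Acta Math.} \textbf{11} 25
\bibitem{mpc} Maciejewski A J, Przybylska M and Combot T 2025 Non-integrability of the $n$-body problem, arXiv:2502.01426
\bibitem{chazy} Chazy J 1922 \emph{Ann. Sci. \'Ec. Norm. Sup.} \textbf{39} 29
\bibitem{dmmy} Duignan N, Moeckel R, Montgomery R and Yu G 2019 Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem, arXiv:1910.05871
\bibitem{ziglin} Ziglin S L 1982 \emph{Funct. Anal. Appl.} \textbf{16} 181
\bibitem{st} Stavriianov O 2026 The figure eight is the unique action minimiser in its symmetry class, arXiv:2612.12537
\end{thebibliography}
\end{document}
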